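# Fine compactified moduli of enriched structures on curves with planar singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biesel and Holmes constructed a fine moduli stack of enriched structures on nodal curves, characterised it in terms of Néron models, and compactified it. We extend all three results, over $\mathbb Z$, to reduced curves with arbitrary planar singularities. These are exactly the reduced curves that admit a regular smoothing. We show that the universal property fails if either planarity or reducedness is dropped. Our compactification is smooth wherever no point of the curve lies on four components, and in particular over all curves with ADE singularities.

## 1 Introduction

Let $C$ be a connected reduced proper curve over an algebraically closed field $k$, with irreducible components $C_v$. A regular smoothing $\mathcal C/k[[t]]$ of $C$ determines line bundles $\mathcal O_{\mathcal C}(C_v)|_C$. Mainò [Ma] called such a collection an *enriched structure* and studied these for stable curves; see also [EM]. Her definition makes sense whenever $C$ has a regular smoothing, that is, whenever its singularities are planar.

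The existing moduli theory concerns nodal curves. Biesel and Holmes [BH] defined enriched structures on families of nodal curves and proved representability. They identified the resulting stack with the first level of Holmes's universal Néron-model-admitting stack [H2], and compactified it using torsion-free sheaves. Abreu and Pacini [AP] described the fibres of Mainò's blowup as toric varieties. Spelier [Sp] used logarithmic geometry to obtain a smooth modular compactification. Here we remove the nodal hypothesis, and work over the stack $\mathfrak P$ of all connected reduced curves with planar singularities.

The first main result (Theorems 3.7 and 4.2) is a fine moduli stack $\mathcal E\to\mathfrak P$ of enriched structures. This morphism is representable, separated, surjective and of finite type. Both $\mathcal E$ and its universal curve are smooth over $\mathbb Z$, and the geometric points of $\mathcal E$ are Mainò's enriched curves. The only data in our definition are line bundles. It follows that the enriched structures of [BH] are determined by their line bundles over any base, a question raised in [BH, §4.1].

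The second main result (Theorem 5.3) is the universal property. Let $C/S$ be a generically smooth family in $\mathfrak P$, with $S$ and $C$ regular. Then its jacobian has a separated Néron model over $S$ if and only if $S\to\mathfrak P$ lifts to $\mathcal E$. The lift is unique, and the Néron model is pulled back from $\mathcal E$. For nodal curves, criteria of this kind go back to Holmes [H1]. Néron models that need not be separated are constructed in [HMOP] and [Po] for nodal curves, and in [Ki] for Lagrangian fibrations.

It is natural to ask for such a universal object over the stack of all curves. There is none, even among local complete intersections (Theorem 6.1). It fails to exist near a certain reduced curve with one space singularity, and also near a certain double curve in a smooth surface.

The third main result (Theorems 7.2 and 8.1) is a modular compactification $\overline{\mathcal E}\to\mathfrak P$ by torsion-free sheaves.

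- It is representable and proper, and $\mathcal E$ is the open substack where the sheaves are invertible.
- Over the curves having no point on four components, it is smooth over $\mathbb Z$ and $\mathcal E$ is dense.
- Over nodal curves it is Spelier's compactification.

Density can fail when four components meet (Example 8.2). We do not know a smooth modular compactification over the whole of $\mathfrak P$.

### 1.1 Special case of the triple point

Suppose that three smooth components meet only in an ordinary triple point $f_1f_2f_3=0$. The enriched structure of a smoothing $f_1f_2f_3=th$ depends on the class
$$h=h_0+h_1x+h_2y \pmod{(x,y)^2}$$
up to a scalar. The smoothing is regular when $h_0\ne0$. So the enriched structures form an affine plane, whereas on a nodal curve they form a torus.

The fibre of $\overline{\mathcal E}$ is the blowup of $\mathbb P^2$ at the three points $h=f_i$ of the line $h_0=0$. The sheaves attached to splittings of the curve into two pieces are constant along the strict transform of this line. This is why our compactification also uses splittings into more pieces.

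### 1.2 Complications beyond the nodal case

A general planar singularity has no single smoothing parameter, so labelled dual graphs and alignment are unavailable. We work instead with the loci $Z_\lambda$ where a partition $\lambda$ of the curve persists. The stratification by partitions also appears in [MSV].

From [BH] we take the use of hemispheres, and the idea that torsion-free sheaves describe a blowup of the base. Our sheaves are locally cokernels of matrix factorisations [Ei]. They carry a multiplication map, which replaces the triviality of a tensor product. The Néron model is built by Raynaud's method, as in [H1], and the coordinates of §8 are the nested-set coordinates of [DP].

### 1.3 Notation and standard facts

Except in §6, a *curve* $\pi\colon C\to S$ is a proper, flat, finitely presented algebraic space whose geometric fibres are connected, reduced, of pure dimension one, and of embedding dimension at most two. Over a local base, $C_0$ is the closed fibre. We use the following standard facts; see [St].

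**(F1)** The stack $\mathfrak P$ is algebraic and smooth over $\mathbb Z$, and smooth curves are dense in it. Étale locally on the base, a curve is projective and has sections.

**(F2)** Locally, a curve is a relative Cartier divisor $\Phi=0$ in a smooth $S$-scheme $W$ of relative dimension two.

**(F3)** Over artinian rings, any lifts of the germs of a curve at its singular points extend to a lift of the curve. In particular, for $U\to\mathfrak P$ smooth and a geometric point $u\in U(k)$, the Kodaira–Spencer map
$$T_uU_k\longrightarrow\bigoplus_{p\ \mathrm{singular}} k[[x,y]]/(f,f_x,f_y)$$
is surjective. Here $f$ is an equation of $C_u$ at $p$.

Fact (F1) and the lifting statement in (F3) also hold for reduced local complete intersection curves. Given $f_1,\dots,f_r$, we write $\hat f_i=\prod_{j\ne i}f_j$.

# Part I. The fine moduli stack

## 2 Defining enriched structures

### 2.1 Partitions and blocks

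Let $C_0$ be a curve over a separably closed field, with set of components $V$. A *subcurve* $Y$ is a reduced union of components, possibly empty, and $Y^c$ is the union of the other components. We regard $Y$ as an element of
$$\Lambda=\mathbb Z^V/\mathbb Z(1,\dots,1).$$
We call $Y$ a *hemisphere* if $Y$ and $Y^c$ are non-empty and connected.

A *partition* is a partition of $V$, whose parts we view as subcurves. We write $\mu\le\lambda$ if $\mu$ is coarser than $\lambda$. A *hemisphere partition* is a partition into hemispheres.

Suppose the parts of $\lambda$ are connected. Let $\Gamma_\lambda$ be the simple graph on the parts, with an edge between parts that meet. Take a maximal connected subgraph having an edge and no cut vertex, and delete its edges from $\Gamma_\lambda$. Each resulting connected component contains exactly one vertex of the subgraph, and these components define a partition $\beta\le\lambda$. We call $\beta$ a *block* of $\lambda$, and the deleted edges the *edges of $\beta$*. The *blocks of $C_0$* are those of its finest partition.

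**Lemma 2.1.**

1. Blocks are hemisphere partitions. Every hemisphere partition $\mu\le\lambda$ satisfies $\mu\le\beta$ for exactly one block $\beta$ of $\lambda$.
2. We have $\Lambda=\bigoplus_\beta\mathbb Z^\beta/\mathbb Z(1,\dots,1)$, summed over the blocks of $C_0$.
3. A point lying on several parts of $\lambda$ lies on several parts of exactly one block. That block agrees with $\lambda$ near the point.

*Proof.* The first assertion of (1) follows from the absence of cut vertices. Contracting the parts of $\mu$ in $\Gamma_\lambda$ gives a multigraph without cut vertices. Any two of its edges lie on a circuit, which lifts to $\Gamma_\lambda$. So all edges between different parts of $\mu$ belong to one block, proving (1).

The subgraphs defining blocks are glued along a tree. A function on the vertices modulo constants is therefore freely determined by its restrictions to them, modulo constants. This is (2). For (3), the parts through a point span a complete subgraph, whose edges belong to a single block. ∎

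### 2.2 Subcurves and charts

A *subcurve* of $C/S$ is a flat, finitely presented closed subspace whose geometric fibres are subcurves. Locally it is a relative Cartier divisor in $W$.

**Lemma 2.2.** If subcurves with local equations $f_1,\dots,f_r$ pairwise share no component on any fibre, then $f_1\cdots f_r$ divides $\Phi$. Hence their union is a subcurve, and every subcurve has a complementary subcurve.

*Proof.* We have $f_1\mid\Phi$. The element $f_1$ is a non-zero-divisor modulo $f_2$, since this holds on fibres. So $f_2\mid\Phi/f_1$, and we continue inductively. The union and the complement are defined by the product of the ideals and by the annihilator ideal respectively. ∎

**Lemma 2.3.** If $C$ is projective over a noetherian $S$, the functor of subcurves is represented by a finite unramified $S$-scheme.

*Proof.* The functor is open in the Hilbert scheme. Only finitely many Hilbert polynomials occur, because on each fibre $h^0(\mathcal O_Y)\le\deg Y\le\deg C$ and $h^1(\mathcal O_Y)\le h^1(\mathcal O_C)$.

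Over a discrete valuation ring, the closure of a subcurve of the generic fibre is a divisor in the regular scheme $W$. Its closed fibre is a Cartier divisor in $W_0$ contained in $C_0$, so it is a subcurve. This proves properness.

Over an artinian ring, a subcurve is the schematic closure of its intersection with the smooth locus, and that intersection is open in $C$. It is therefore determined by its closed fibre. ∎

The last argument also shows that lifting a subcurve over an artinian ring is a local problem on $C$.

By Lemma 2.3, every geometric point of $\mathfrak P$ has a smooth affine neighbourhood $(U,u)$ with the following properties.

- The curve is projective, and there are sections of its smooth locus through all components of $C_u$.
- The scheme of subcurves is a disjoint union of connected closed subschemes $Z_Y\subset U$ through $u$, one for each subcurve $Y$ of $C_u$.

We call $(U,u)$ a *chart*. The subcurves of a geometric fibre $C_s$ correspond to those $Y$ with $s\in Z_Y$. This correspondence respects unions and complements, because a section lies in the universal subcurve over all of $Z_Y$ or nowhere. It respects connectedness, because subcurves are proper and flat with reduced fibres. After shrinking, we may recentre a chart at any of its geometric points.

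For a partition $\lambda$ of $C_u$, let $Z_\lambda=\bigcap_{Y\in\lambda}Z_Y$, with ideal $J_\lambda$. By Lemma 2.2, $\mu\le\lambda$ implies $J_\mu\subset J_\lambda$.

**Lemma 2.4.** The scheme $Z_\lambda$ is smooth over $\mathbb Z$. Its normal space in $U$ at $u$ is
$$N_\lambda=\bigoplus_p k[[x,y]]/(\hat f_1,\dots,\hat f_r),$$
where the $f_i$ are equations of the parts at $p$. If the parts are connected, then $N_\lambda=\bigoplus_\beta N_\beta$, summed over the blocks of $\lambda$.

*Proof.* To lift an artinian point of $Z_\lambda$, write $\Phi=\prod f_i$ near each singular point, lift $W$ and the $f_i$, and apply (F3).

By Lemma 2.2, all parts lift to the first-order deformation $\prod f_i+\varepsilon g$ if and only if $g\in(\hat f_1,\dots,\hat f_r)$. This ideal contains $(f,f_x,f_y)$, so (F3) gives the formula. A point on only one part contributes nothing, so the last assertion follows from Lemma 2.1(3). ∎

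### 2.3 Enriched structures

**Definition 2.5.** Let $C$ be a curve over a strictly henselian local ring $R$. A *local enriched structure* is a homomorphism $\tau\colon\Lambda\to\operatorname{Pic}(C)$ such that, for every hemisphere $Y$, the bundle $\tau(Y)$ has a section whose restriction to $C_0$ has zero scheme $Y$.

An *enriched structure* on an arbitrary curve $C/S$ is a subgroup $H$ of the sheaf $R^1\pi_*\mathbb G_m$ on the small étale site of $S$, each of whose geometric stalks is the image of a local enriched structure.

The pullback along $g\colon S'\to S$ is the image of $g^{-1}H$. This defines an étale sheaf $\mathcal E$ on schemes over $\mathfrak P$.

For $v\ne w$, let $C_v\cdot C_w$ be the length of $C_v\cap C_w$. Extend this to a bilinear form by requiring $C_0\cdot C_v=0$. It is negative definite on $\Lambda$, since $C_0$ is connected.

**Lemma 2.6.** Let $\tau$ be a local enriched structure.

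1. For a hemisphere $Y$ we have $h^0(C_0,\tau(Y))=1$, and the section in Definition 2.5 is unique up to $R^\times$.
2. The multidegree of $\tau(D)$ on $C_0$ is $(D\cdot C_v)_v$. In particular, $\tau$ is injective and is determined by its image.

*Proof.* The sections for $Y$ and $Y^c$ give maps $\mathcal O\to\tau(Y)\to\mathcal O$. On $C_0$ they induce an exact sequence
$$0\to\mathcal O_{Y^c}\to\tau(Y)|_{C_0}\to I_{Y^c}\to0.$$
As $Y^c$ and $C_0$ are connected, $h^0=1$. The generator lifts to $C$, so by cohomology and base change it freely generates $H^0(C,\tau(Y))$.

The same two sections give the degree of $\tau(Y)$ on the components of $Y^c$ and of $Y$ respectively. Since hemispheres generate $\Lambda$, this proves (2). ∎

## 3 Representability

### 3.1 Twists

**Definition 3.1.** A *twist* on $C/S$ consists of a function $t$ on $S$, finitely presented $S$-flat sheaves $F_1,\dots,F_r$ on $C$ with $r\ge2$, and maps
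$$a_i\colon\mathcal O_C\to F_i,\qquad b_i\colon F_i\to\mathcal O_C,\qquad m\colon F_1\otimes\dots\otimes F_r\to\mathcal O_C,$$
subject to three conditions.

- **(T1)** Both $b_ia_i$ and $a_ib_i$ are multiplication by $t$.
- **(T2)** If $x_i=a_i(1)$, then $m(x_1\otimes\dots\otimes x_r)=\prod_{j\ne i}b_j(x_j)$.
- **(T3)** Each geometric fibre with $t=0$ has a partition $(Y_1,\dots,Y_r)$ for which $a_i$ and $b_i$ induce exact sequences $0\to\mathcal O_{Y_i}\to F_i\to I_{Y_i}\to0$.

A twist is *invertible* if all $F_i$ are. It is *non-split* if, on each fibre as in (T3), at least one of the sequences does not split. *Scaling* by a unit $c$ on $S$ replaces $(t,a_i,b_i,m)$ by $(ct,ca_i,b_i,c^{-1}m)$.

Over a strictly henselian local ring, a *$\lambda$-twist* is a twist with $t$ in the maximal ideal and with partition $\lambda$ on $C_0$. The order of the parts plays no role. For a given unit $t$, there is a unique twist with $r$ sheaves.

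There is a standard local example. Suppose $C\subset W$ has equation
$$\Phi=f_1\cdots f_r-th. \tag{3.1}$$
Let $F_i$ be the $\mathcal O_W$-module with generators $\eta_i,\xi_i$ and relations
$$f_i\eta_i=t\xi_i,\qquad \hat f_i\xi_i=h\eta_i. \tag{3.2}$$
The matrix of relations has determinant $\pm\Phi$, so $F_i$ is an $S$-flat $\mathcal O_C$-module. Put
$$a_i(1)=\eta_i,\qquad b_i(\eta_i)=t,\qquad b_i(\xi_i)=f_i,\qquad m(\xi_1\otimes\dots\otimes\xi_r)=h,$$
and define the other values of $m$ by (T2). To see that $m$ is well defined, we may treat $f_i,t,h$ as indeterminates, and then $m=t^{-1}\prod b_i$. Conditions (T1) and (T3) are immediate from (3.2).

**Lemma 3.2.** Suppose data as above satisfy (T1) and (T2), and satisfy (T3) on one fibre $C_s$ with $t(s)=0$. Then they are isomorphic to a standard example near each point of $C_s$.

*Proof.* Work in the local ring at a point of $C_s$. Put $\eta_i=a_i(1)$. Choose $\xi_i$ and a lift $f_i\in\mathcal O_W$ of $b_i(\xi_i)$ such that $f_i$ cuts out $Y_i$ in $W_s$. Then $\eta_i,\xi_i$ generate $F_i$. Let $h\in\mathcal O_W$ lift $m(\xi_1\otimes\dots\otimes\xi_r)$.

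By (T1), $t\xi_i=f_i\eta_i$. By (T2), it follows that $th=\prod f_i$ on $C$. Thus $\prod f_i-th$ lies in the ideal of $C$. It generates this ideal, because it does so on the fibre.

Now consider
$$\Bigl(b_i,\ m\bigl(-\otimes\textstyle\bigotimes_{j\ne i}\xi_j\bigr)\Bigr)\colon F_i\longrightarrow\mathcal O_C^2 .$$
On the fibre, the kernel of $b_i$ is $\mathcal O_{Y_i}$, and the second component restricts to multiplication by $\hat f_i$ there. So the map is injective on the fibre, and hence injective [EGA, 11.3.7]. It kills $\hat f_i\xi_i-h\eta_i$, so both relations (3.2) hold.

The resulting surjection from the standard module to $F_i$ is bijective on the fibre by (T3). It is bijective because $F_i$ is flat. ∎

By properness, (T3) is therefore an open condition on $S$. At a smooth point of a fibre with $t=0$, lying on $Y_i$, the maps $a_i$ and $b_j$ for $j\ne i$ are isomorphisms. So on the smooth locus a twist is determined by $t$ and its partitions, up to unique isomorphism. Since $F_i$ embeds locally in $\mathcal O_C^2$, twists have no non-trivial automorphisms, and $m$ is determined by the other data.

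**Lemma 3.3.** Let $R$ be a strictly henselian local ring.

1. An invertible $\lambda$-twist is the same as a collection of line bundles $F_i$, maps $b_i\colon F_i\to\mathcal O$ with zero scheme $Y_i$ on $C_0$, and an isomorphism $m\colon\bigotimes F_i\to\mathcal O$. Such a twist is non-split.
2. Local enriched structures correspond bijectively to choices of an invertible $\beta$-twist, up to isomorphism and scaling, for each block $\beta$ of $C_0$. The sheaf attached to $Y\in\beta$ is $\tau(-Y)$.

*Proof.* (1) By (3.2), a twist is invertible if and only if $h$ is a unit at every point of $C_0$ lying on several parts. In that case $m$ is surjective, hence an isomorphism.

Conversely, given $(F_i,b_i,m)$, choose local trivialisations compatible with $m$. The conditions force $a_i=\prod_{j\ne i}b_j$ and $t=\prod b_j\in H^0(\mathcal O_C)=R$, and these choices satisfy them. A split extension is not invertible at the points of $Y_i\cap Y_i^c$.

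(2) Given $\tau$, the $b_i$ and $m$ exist and are unique up to $R^\times$, by Lemma 2.6. Conversely, twists define a homomorphism $\tau$ by Lemma 2.1(2). Each hemisphere is a union of parts of one block, and the product of the corresponding $b_i$ is the required section. ∎

### 3.2 Twists and blowups

Fix a chart $(U,u)$ and a partition $\lambda$ of $C_u$ with at least two parts. Let $\mathrm{Tw}_\lambda$ be the functor on $U$-schemes of isomorphism classes of twists whose fibres with $t=0$ lie over $Z_\lambda$ and have partition $\lambda$. Let
$$D_\lambda=\operatorname{Spec}\mathcal O_U[t,J_\lambda/t]$$
be the deformation to the normal cone. Since $J_\lambda$ is locally generated by a regular sequence, an $R$-point of $D_\lambda$ is a pair $(t,\phi)$ with $\phi\colon J_\lambda\otimes R\to R$ and $t\phi(z)=z$ for all $z\in J_\lambda$.

**Proposition 3.4.** There is a unique isomorphism $\mathrm{Tw}_\lambda\cong D_\lambda$ over $U\times\mathbb A^1$. Scaling acts by $(t,\phi)\mapsto(ct,c^{-1}\phi)$. A geometric point with $t=0$ is non-split if and only if $\phi\ne0$.

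*Proof.* **Step 1: smoothness.** Flat coherent sheaves on $C_U$ form an algebraic stack locally of finite type, and functors of homomorphisms into flat sheaves are representable. Conditions (T1) and (T2) are closed. Condition (T3) and the condition on the partition are open. As there are no automorphisms, $\mathrm{Tw}_\lambda$ is an algebraic space locally of finite type over $U$.

Take a twist over an artinian local ring, and a lift of $t$ to a small extension. Near each singular point, use Lemma 3.2 and lift $W$, the $f_i$ and $h$ arbitrarily. By (F3), the resulting local curves extend to a lift of $C$. The local twists glue, by uniqueness on the smooth locus. So $\mathrm{Tw}_\lambda$ is smooth over $\mathbb Z[t]$.

**Step 2: comparison.** By Step 1, $t$ is a non-zero-divisor on both spaces. So it suffices to compare their points over schemes $S\to U\times\mathbb A^1$ on which $t$ is a non-zero-divisor. Then $D_\lambda(S)$ is a point if $V(t)\to U$ factors through $Z_\lambda$, and is empty otherwise.

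For a twist over such an $S$, each $b_i$ is injective by (T1). Its image is locally $(t,f_i)$, the ideal of a subcurve over $V(t)$. So $V(t)$ maps to $Z_\lambda$. The twist is then determined, because $b_ia_i=t$ and $tm=\prod b_i$.

Conversely, suppose $V(t)$ maps to $Z_\lambda$. Lemma 2.2 gives local equations of the form (3.1). The sheaves of the standard twists are the ideals of the subcurves over $V(t)$, so these twists glue. This gives the isomorphism. The formula for scaling can be checked where $t\ne0$.

**Step 3: splitting.** The point $t=0$, $\phi=0$ is the special fibre of the twist on a constant family over $k[t]$. There $F_i=(t,I_{Y_i})$, whose reduction modulo $t$ is $\mathcal O_{Y_i}\oplus I_{Y_i}$. A twist in which all the sequences split is determined by its partition. So every other $\phi$ gives a non-split twist. ∎

Let $B_\lambda$ be the blowup of $U$ in $Z_\lambda$. The open subscheme of $D_\lambda$ where $\phi$ is surjective is a $\mathbb G_m$-torsor over $B_\lambda$. We obtain the following.

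**Corollary 3.5.** Let $R$ be a strictly henselian local ring over $U$, with closed point over $Z_\lambda$. Then $B_\lambda(R)$ is the set of non-split $\lambda$-twists up to isomorphism and scaling. ∎

Locally on $B_\lambda$ we thus have a twist $(t_\lambda,\phi_\lambda)$, and $t_\lambda$ is an equation of the exceptional divisor.

### 3.3 The representing object

Take the fibre product over $U$ of the $B_\lambda$, for all hemisphere partitions $\lambda$ of $C_u$. Let $X$ be the subscheme defined by the conditions
$$\phi_\lambda|_{J_\mu}\ \text{ is a multiple of }\ \phi_\mu\qquad\text{for all }\mu\le\lambda. \tag{3.3}$$
As $\phi_\mu$ is surjective, this is the vanishing of $2\times2$ minors, so $X$ is closed. Condition (3.3) is automatic away from $Z_\lambda$, so $X$ is compatible with recentring. Let $X^\circ\subset X$ be the open subscheme where all the twists are invertible.

Let $B$ be the fibre product over $U$ of the $B_\beta$, for the blocks $\beta$ of $C_u$. By Lemma 2.4, minimal generators of all the $J_\beta$ together form part of a system of étale coordinates at $u$. Hence, near the fibre over $u$:

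- $B$ is smooth over $\mathbb Z$;
- the $t_\beta$ are part of a system of étale coordinates;
- smooth curves are dense in $B$.

**Lemma 3.6.** Let $x\in B$ lie over $u$, and suppose its twists are invertible. Then $X\to B$ is an isomorphism over a neighbourhood of $x$, whose preimage lies in $X^\circ$. For $\mu\le\beta$, the sheaves of the $\mu$-twist are the corresponding tensor products of those of the $\beta$-twist, and $t_\mu=t_\beta$ up to scaling.

*Proof.* Work over the strict henselisation at $x$. By Lemma 3.3(1), the tensor products form an invertible $\mu$-twist with parameter $t_\beta$. It is non-split, so its map $\phi$ is surjective. Since $t_\beta$ is a non-zero-divisor, $\phi=\phi_\beta|_{J_\mu}$.

Thus $\phi_\beta|_{J_\mu}$ is surjective near $x$, and (3.3) determines $\phi_\mu$ up to a unit. By Lemma 2.1(1), $X\to B$ is a closed immersion near $x$. It is an isomorphism over the dense locus of smooth curves, and $B$ is reduced. ∎

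**Theorem 3.7.** The morphism $\mathcal E\to\mathfrak P$ is representable, separated and of finite type, and is an isomorphism over the irreducible curves. The stack $\mathcal E$ and its universal curve are smooth over $\mathbb Z$. Smooth curves are dense in $\mathcal E$, and reducible curves form a normal crossings divisor.

*Proof.* We first show that $\mathcal E\times_{\mathfrak P}U\cong X^\circ$. By Lemmas 3.3 and 3.6 and Corollary 3.5, points of $X^\circ$ over a strictly henselian local ring are local enriched structures.

Let $\xi\in X^\circ(S)$. For each hemisphere $Y$ of $C_u$, the twist for $\{Y,Y^c\}$ gives a section $F_Y$ of $R^1\pi_*\mathbb G_m$, trivial away from $Z_Y$. Let $H_\xi$ be the subgroup generated by these sections. Its stalks are the images of the local enriched structures defined by $\xi$. So $H_\xi$ is an enriched structure, and it determines $\xi$ by Lemma 2.6(2).

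Conversely, let $H$ be an enriched structure. Its stalk at a geometric point gives a point of $X^\circ$ over the strict henselisation, which extends to a point $\xi$ over an étale neighbourhood. After shrinking, the finitely many $F_Y$ lie in $H$, so $H_\xi\subset H$. By Lemma 2.6(2), the multidegree maps the stalks of both sheaves isomorphically onto the same group. Hence $H_\xi=H$. These local points are unique, so they glue.

Lemma 3.6 now gives every assertion except the smoothness of the universal curve. For that, let $x\in X^\circ(k)$ lie over $u$, and let $p$ be a singular point of $C_u$. We must show $d\Phi\ne0$ at $(x,p)$.

If $p$ lies on several components, then (3.1) gives $d\Phi=-h\,dt_\beta$ with $h$ a unit.

Otherwise, choose a tangent vector to $U_k$ whose Kodaira–Spencer class is $1$ at $p$ and $0$ elsewhere. It is tangent to $\bigcap_\beta Z_\beta$, over which $B$ is a product of projective bundles. So it lifts to a tangent vector at $x$, along which $\Phi$ has non-zero derivative. ∎

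## 4 Enriched structures over algebraically closed fields

Call $C/S$ a *regular family* if $S$ and $C$ are regular and the locus $S^\circ$ of smooth fibres is dense.

For a regular family over a strictly henselian discrete valuation ring, $D\mapsto\mathcal O_C(D)$ is a local enriched structure. It is the only one, since $\mathcal E$ is separated over $\mathfrak P$.

**Lemma 4.1.** A regular family over a strictly henselian local ring $R$ of dimension $d\ge1$ restricts to a regular family over some quotient of $R$ that is a discrete valuation ring.

*Proof.* Let $p$ be one of the finitely many non-regular points of $C_0$. The class of $\Phi$ in the cotangent space of $W$ at $p$ is a non-zero element of $(\mathfrak m_R/\mathfrak m_R^2)\otimes k(p)$. The residue field is infinite, so there are regular parameters $x_1,\dots,x_d$ such that none of these classes lies in the span of $x_2,\dots,x_d$. Then the curve over $R/(x_2,\dots,x_d)$ is regular.

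Choose $0\ne\delta\in R$ vanishing outside $S^\circ$. If $d>1$, the elements $x_d+x_1^n$ for $n\ge2$ generate distinct prime ideals, so one of them does not divide $\delta$. Replace $x_d$ by it, pass to the quotient, and repeat. This keeps the generic fibre smooth. ∎

**Theorem 4.2.** Let $C_0$ be a curve over an algebraically closed field $k$. Then $\tau\mapsto(\tau(C_v))_v$ is a bijection from its enriched structures to the tuples $(\mathcal O_{\mathcal C}(C_v)|_{C_0})_v$ arising from regular smoothings $\mathcal C/k[[t]]$. This set is non-empty.

*Proof.* A regular smoothing gives an enriched structure, as noted above. Conversely, given a $k$-point of $\mathcal E$, apply Lemma 4.1 to the complete local ring of a positive-dimensional smooth neighbourhood of it in $\mathcal E_k$. This gives a regular smoothing whose unique enriched structure specialises to the given one.

For non-emptiness, apply Lemma 4.1 in the same way to $U_k$, whose total space is smooth by (F3). ∎

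## 5 Enriched structures and universal Néron models

Let $C/S$ be a regular family. A *Néron model* of its jacobian is a smooth separated group algebraic space $\mathcal N/S$ extending the jacobian over $S^\circ$, such that $\mathcal N(T)=\mathcal N(T\times_SS^\circ)$ for every smooth $T\to S$.

Let $P\subset\operatorname{Pic}_{C/S}$ be the subgroup of total degree zero. It is a smooth algebraic space whose zero section is an immersion [BLR, §§8.3–8.4]. The subgroup $P^{\underline0}$ of multidegree zero is open and of finite type. Its zero section is closed, because a line bundle of multidegree zero on a fibre is trivial exactly when it has a non-zero section.

The next lemma is Raynaud's argument. It holds for any regular family of proper flat curves with $h^0(\mathcal O)=1$ on the fibres, provided that $P$ carries a universal line bundle étale locally on $S$. This proviso holds when the fibres are geometrically reduced, since sections then exist étale locally.

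**Lemma 5.1.** If $H\subset P$ is a closed subgroup, étale over $S$ and trivial over $S^\circ$, then $P/H$ is a Néron model.

*Proof.* The quotient is smooth and separated. So extensions of maps are unique, and may be constructed étale locally. If $T\to S$ is smooth, then $C_T$ is regular, and every line bundle on the part over $S^\circ$ extends to $C_T$. ∎

**Lemma 5.2.** If $H$ is an enriched structure on a regular family, then the map from the étale algebraic space $H$ to $P$ is a closed immersion.

*Proof.* By Lemma 2.6(2), the preimage of $P^{\underline0}$ in $H$ is the zero section. Translating by local sections of $H$ shows that $H\to P$ is an immersion.

The closure of its image is the closure of the zero section over $S^\circ$. So let $R$ be a strictly henselian discrete valuation ring over $S$, with uniformiser $\varpi$ and generic point in $S^\circ$. We must show that every generically trivial line bundle on $C_R$ lies in $H$.

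The surface $C_R$ is normal, so such a bundle is $\mathcal O(D)$ for a Cartier divisor $D=\sum n_vC_v$. Let $e_\beta$ be the valuation of $t_\beta$. By (3.1), $\tau(Y)=\mathcal O(e_\beta Y)$ for $Y\in\beta$. By Lemma 2.1(2), it suffices to prove that $n_v\equiv n_w\pmod{e_\beta}$ for each edge $vw$ of $\beta$.

Let $p\in C_v\cap C_w$, and let $C_1,\dots,C_j$ be the components through $p$. In (3.1), $h$ is a unit at $p$, and $f_i$ has divisor $e_\beta C_i$. Multiply a local equation of $D$ by powers of $\varpi$ and of the $f_i$, to obtain a function $g$ with divisor
$$\sum n_i'C_i,\qquad 0\le n_i'<e_\beta,\qquad n_1'=0.$$

Suppose that $A=\{i:n_i'>0\}$ is non-empty, and put $f_A=\prod_{i\in A}f_i$. Both $g$ and $f_A/g$ are regular and vanish on each $C_i$ with $i\in A$. On the closed fibre, both are therefore multiples of $f_A$. It follows that $f_A\in(f_A^2)$ in the domain $\mathcal O_{C_1,p}$. But $f_A$ is a non-zero non-unit there. So $A$ is empty, which gives the congruence. ∎

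**Theorem 5.3.** The jacobian of a regular family $C/S$ has a Néron model if and only if $C/S$ has an enriched structure $H$. In that case $H$ is unique, and the Néron model is $P/H$, which is of finite type.

Consequently $\mathcal E\to\mathfrak P$ is terminal among morphisms to $\mathfrak P$ defining a regular family whose jacobian has a Néron model. Each such Néron model is the pullback of the one over $\mathcal E$.

*Proof.* Suppose $H$ exists. It is unique because $\mathcal E$ is separated, and $P/H$ is a Néron model by Lemmas 5.1 and 5.2. On each fibre, the multidegrees of $H$ have finite index in the multidegrees of total degree zero. Over a chart only finitely many such lattices occur. So finitely many translates of $P^{\underline0}$, by divisors supported on the sections of the chart, cover $P/H$. Hence $P/H$ is of finite type.

Conversely, let $\mathcal N$ be a Néron model. The mapping property gives a homomorphism $P\to\mathcal N$. By §4, an enriched structure exists on an étale neighbourhood of each point of codimension one, so $P\to\mathcal N$ is étale there. The determinant of the map on Lie algebras is thus invertible in codimension one, and hence everywhere. So the kernel $K$ is closed in $P$, étale over $S$, and trivial over $S^\circ$. We claim that $K$ is an enriched structure.

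Let $R$ be a strict henselisation of $S$ at a point outside $S^\circ$, and let $R'$ be a quotient as in Lemma 4.1. Since $K$ is étale, $K(R)=K(R')$. Since $K$ is closed, $K(R')$ is the group of generically trivial line bundles on the regular surface $C_{R'}$, which is $\Lambda$. We obtain an isomorphism $\tau\colon\Lambda\to K(R)$ that restricts to a local enriched structure on $C_0$.

For a hemisphere $Y$, the bundle $\tau(Y)$ has $h^0=1$ on the closed fibre by Lemma 2.6, and also on the generic fibre, where it is trivial. By semicontinuity $h^0$ is constant. As $R$ is reduced, the section on $C_0$ lifts to $C_R$. This proves the claim.

The final assertions follow from Theorem 3.7, since the formation of $P/H$ commutes with base change. ∎

## 6 Failure of the universal property for other curves

Let $\mathfrak L$ be the stack of proper flat families of local complete intersections of pure dimension one, with $h^0(\mathcal O)=1$ on the fibres. Let $\mathfrak U\subset\mathfrak L$ be open. A *test morphism* to $\mathfrak U$ is one defining a regular family whose jacobian has a Néron model. We call it *universal* if it is representable, locally of finite type, and terminal among test morphisms.

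**Theorem 6.1.** There are complex curves of each of the following kinds such that no open $\mathfrak U\subset\mathfrak L$ containing the curve has a universal test morphism:

1. a reduced curve with a single singular point, of embedding dimension three;
2. a double curve $2D$ in a smooth surface, with $D$ smooth.

Suppose that $\mathcal F\to\mathfrak U$ is universal. Over the open substack of geometrically integral curves the identity is a test morphism, by (F1), (F3) and Lemma 5.1 with $H=0$. So $\mathcal F\to\mathfrak U$ is an isomorphism there.

In each case we will construct a test morphism from $T=\operatorname{Spec}\mathbb C[[t_1,\dots,t_n]]$ whose only non-integral geometric fibre is the closed one. Choose a smooth $U\to\mathfrak U_{\mathbb C}$ and an étale $F\to\mathcal F\times_{\mathfrak U}U$, both schemes of finite type over $\mathbb C$, through which $T$ factors. Let $x\in F$ and $u\in U$ be the images of the closed point. Let $Z\subset F$ be the closed locus of non-integral curves.

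Then $F$ is smooth, and $F\setminus Z\to U$ is étale. Because $F$ is smooth, taking preimages cannot increase the codimension of a subvariety through $x$. After shrinking $F$ we therefore have
$$\operatorname{codim}(Z,F)\ge n. \tag{6.1}$$

### 6.1 A space singularity

**Step 1: a pencil.** Fix distinct points $P_1,P_2\in\mathbb P^2$, spanning the line $\ell=0$. We claim that in a very general pencil of quartics through them, every member $G$ is integral and smooth at both points, and $\mathcal O_G(2P_1+2P_2)\otimes\mathcal O(-1)$ is not torsion.

The first two conditions fail in codimension at least two. On a fixed integral quartic, the dualising sheaf is very ample, so no effective divisor of degree two in the smooth locus moves. For each order of torsion, only finitely many pairs $(P_1,P_2)$ therefore violate the third condition. So the bad triples $(G,P_1,P_2)$ form countably many constructible sets of codimension at least two. The same holds with the pair fixed, since $\mathrm{PGL}_3$ is transitive on pairs of distinct points. A very general line avoids all these loci.

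Let $q_1,q_2$ span such a pencil. We may assume that its base points $P_1,\dots,P_{16}$ are distinct, and that $q_1=0$ is transversal to $\ell=0$. The claim remains true for members over any extension field, since the bad loci are empty.

**Step 2: the family.** The cone $q_1=q_2=0$ in $\mathbb A^3$ consists of sixteen lines. Pinching two copies of $\mathbb P^1$ gives a curve $C_0=Y\cup Y^c$ whose only singularity is this cone, with $Y$ carrying the branches $P_1,P_2$. By (F3) and Grothendieck's existence theorem, the deformation $q_i=t_i$ extends to a family $C$ over $T=\operatorname{Spec}\mathbb C[[t_1,t_2]]$. Its total space is regular, so it is a regular family.

**Step 3: generically trivial line bundles.** Let $R=\kappa[[\varpi]]$, with $\kappa\supset\mathbb C$ algebraically closed, and let $\operatorname{Spec}R\to T$ be a dominant local $\mathbb C$-morphism. We claim that every generically trivial line bundle on $C_R$ is trivial.

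If not, then $dY$ is Cartier for some $d>0$. After a ramified extension and a change of basis of the pencil, the local equations become
$$q=\varpi^{4e},\qquad q'=c\,\varpi^{4e+1},\qquad c\in R.$$
Blow up $(x,y,z,\varpi^e)$, writing it as $s\cdot(x',y',z',w)$. The strict transform has equations $q(x',y',z')=w^4$ and $q'(x',y',z')=c\varpi w^4$. Its closed fibre consists of the sixteen branches and the curve
$$G'=\{q'=0,\ q=w^4\}.$$
This is a cyclic cover of $G=\{q'=0\}$, totally ramified over the $P_i$, and hence integral. Near $P_i$ the surface is $sw=\varpi^e$, with $w$ a parameter on $G'$.

Let $\psi$ be a local equation of $dY$, and let $a$ be its order along $G'$. Since $\psi$ divides $\varpi^d$, the function $\psi/\varpi^a$ is a unit along $G'$ away from the $P_i$. Near $P_i$, comparing divisors shows that $(\psi/\varpi^a)^e$ is a unit times $w^{d_i-a}$, where $d_1=d_2=d$ and the other $d_i$ are zero.

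So $\sum(d_i-a)P_i$ is a principal Cartier divisor on $G'$, and by taking the norm also on $G$. Its degree is zero, so $d=8a$. Then $\mathcal O_G(2P_1+2P_2)\otimes\mathcal O(-1)$ is killed by $4a$, contradicting Step 1.

**Step 4: $T$ is a test morphism.** Suppose a geometric fibre over a point of codimension one were reducible. Since $C/T$ has a section, the fibre itself would be reducible. The closure of a component would give a generically trivial line bundle on $C$, of non-zero multidegree on that fibre. By Step 3 this bundle is trivial on $C_0$, which is impossible.

So all non-closed geometric fibres are integral. With Step 3, this shows that the zero section of $P$ is closed. By Lemma 5.1, $T$ is a test morphism, and (6.1) holds with $n=2$.

**Step 5: the contradiction.** Here $U$ is smooth at $u$. By (6.1), the Jacobian determinant of $F\to U$ does not vanish near $x$, so the map is étale there.

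Deform the singularity by $(q_1+\alpha\ell,\,q_2)$ over $\mathbb C[[\alpha]]$, and extend this to $C_0$. The two branches of $Y$ persist, so $Y$ lifts and the generic curve is reducible. It is also planar. Indeed, by Euler's formula a singular point of the surface $q_1+\alpha\ell=0$ satisfies $q_1=\ell=0$, and there $dq_1+\alpha\,d\ell\ne0$ for $\alpha\ne0$.

So every neighbourhood of $x$ contains a reducible curve of $\mathfrak P$. Over $\mathfrak P\cap\mathfrak U$ we have $\mathcal F=\mathcal E$ by Theorem 5.3, and reducible curves have codimension one in $\mathcal E$. This contradicts (6.1), and proves (1). ∎

### 6.2 A double curve

**Step 1: the family.** Let $D$ be a smooth curve of genus $4$, with a theta characteristic $N$ such that $h^0(N)=0$. In the total space of $N$, consider the curves $y^2=s$ for $s\in H^0(K_D)\cong\mathbb C^4$. They have arithmetic genus $10$ and $h^0(\mathcal O)=1$, and $C_0=2D$. The total space of the family is smooth because $K_D$ has no base points. For $s\ne0$ the curve is integral, because $s$ is not a square.

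On every fibre, a line bundle $L$ of degree zero with a non-zero section is trivial. On $C_0$ this holds because $L|_D\otimes N^{-1}$ has negative degree, so the section does not vanish identically on $D$. Hence the zero section of $P$ is closed.

Let $M$ be the pullback of a line bundle of degree $5$ on $D$. Then $\chi(L\otimes M)=1$, so scalars act trivially on $L\otimes(\det R\pi_*(L\otimes M))^{-1}$. This bundle therefore descends to a universal bundle over $P$. By Lemma 5.1, the completion of the family at $s=0$ is a test morphism, and (6.1) holds with $n=4$.

**Step 2: the contradiction.** The sheaf $\mathcal T^1$ of local deformations of $C_0$ is $N^2=K_D$. So the obstruction space $H^1(\mathcal T^1)$ has dimension one. The Euler characteristic of the tangent complex is constant in the family. If $m=\dim F$, it follows that $\dim T_uU=m+1$.

Thus the analytic germ $(U,u)$ is defined, in a smooth germ $U'$ of dimension $m+1$, by one equation of order at least two. This equation is non-zero, since $U$ has dimension $m$ along the image of $F\setminus Z$.

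The differential of $F\to U'$ is an $(m+1)\times m$ matrix, injective outside $Z$. Such a matrix drops rank either nowhere or in codimension at most two. By (6.1), $F\to U'$ is an immersion at $x$.

The equation of $U$ is then $ff'$, where $f$ defines $F$ and $f'(u)=0$. So $U$ is singular along $F\cap\{f'=0\}$, which has codimension at most one in $F$. But this set must lie in $Z$. This contradicts (6.1), and proves (2). ∎

# Part II. Compactification

## 7 Defining compactified enriched structures

We now allow twists that are not invertible. By (T3), their sheaves are torsion-free of rank one on every fibre.

**Definition 7.1.** A *compactified enriched structure* on $C/S$ assigns, to each geometric point $s$ and each hemisphere partition $\lambda$ of $C_s$, a non-split $\lambda$-twist over $\mathcal O^{sh}_{S,s}$, up to isomorphism and scaling. We require two conditions.

1. Each of these twists extends to an étale neighbourhood of $s$, on which it induces the assigned twist at every geometric point with $t=0$.
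2. The twists assigned to $\mu\le\lambda$ at the same point satisfy (3.3).

Condition (2) does not depend on the chart. Indeed, two charts have a common smooth refinement, and Proposition 3.4 is compatible with smooth base change. Twists pull back, so we obtain an étale sheaf $\overline{\mathcal E}$ over $\mathfrak P$.

**Theorem 7.2.** The morphism $\overline{\mathcal E}\to\mathfrak P$ is representable and proper. The locus where all twists are invertible is open, and is canonically isomorphic to $\mathcal E$.

*Proof.* Let $S\to U$ be a map to a chart. Lifts of it to $B_\lambda$ form an étale sheaf on $S$, whose stalks are single points away from $Z_\lambda$. By Corollary 3.5, the twists assigned to $\lambda$ give an element of every other stalk. Condition (1) says exactly that these elements form a section.

With condition (2), we get $\overline{\mathcal E}\times_{\mathfrak P}U=X$, which is projective over $U$. The invertible locus is $X^\circ$, and its identification with $\mathcal E$ in Theorem 3.7 is independent of the chart. ∎

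## 8 Smoothness of the compactification

Let $\mathfrak P^{\le3}\subset\mathfrak P$ consist of the curves in which no point lies on more than three irreducible components. It is open by Lemma 2.3, and it contains all curves with ADE singularities.

**Theorem 8.1.** Over $\mathfrak P^{\le3}$, the stack $\overline{\mathcal E}$ is smooth over $\mathbb Z$ and $\mathcal E$ is dense in it. On a chart it is the blowup of $\prod_\lambda J_\lambda$, where $\lambda$ runs over the hemisphere partitions.

*Proof.* Let $x$ be a geometric point of $X$, and centre the chart at its image $u$.

**Step 1: the subcurves that survive.** For a hemisphere partition $\lambda$, the point $x$ gives a line in $N_\lambda$. Represent a generator by a first-order deformation of $C_u$. Let $\mathcal B$ be the set of unions of parts of $\lambda$ that lift to it. We claim that $\mathcal B$ is a Boolean algebra.

Lifting is local, so consider the sets of components through a given point whose germs lift. By Lemma 2.2, this collection is closed under complements and disjoint unions. For subsets $A,A'$ of a set with at most three elements, one of
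$$A\cap A',\qquad A\cap A'^c,\qquad A^c\cap A',\qquad A^c\cap A'^c$$
is empty. Accordingly $A\cap A'$ is $\emptyset$, $A$, $A'$ or $(A^c\sqcup A'^c)^c$. This proves the claim.

The connected components of a member of $\mathcal B$ also lie in $\mathcal B$. So the atoms of $\mathcal B$ form a partition $\lambda'$ with connected parts. It is strictly coarser than $\lambda$, because the normal vector is non-zero. For $\mu\le\lambda$ we have
$$\phi_\lambda|_{J_\mu}\text{ vanishes at }x\iff\mu\le\lambda'. \tag{8.1}$$

**Step 2: a forest.** Form a finite forest $\mathcal S$ of hemisphere partitions. Its roots are the blocks of $C_u$, and the children of $\lambda$ are the blocks of $\lambda'$. Let $X_{\mathcal S}\subset\prod_{\lambda\in\mathcal S}B_\lambda$ be defined by (3.3) for each parent and child.

Let $\mu$ be any hemisphere partition. Descending the forest by Lemma 2.1(1), we find $\lambda\in\mathcal S$ with $\mu\le\lambda$ and $\mu\not\le\lambda'$. By (8.1), $\phi_\lambda|_{J_\mu}$ is surjective near $x$, so it determines $\phi_\mu$. Hence $X\to X_{\mathcal S}$ is a closed immersion over a neighbourhood of the image of $x$.

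**Step 3: coordinates.** By Lemma 2.4, we can choose minimal generating sets $G_\lambda$ of the $J_\lambda$ near $u$, working up from the leaves, with two properties:

- the sets of the children of $\lambda$ are disjoint subsets of $G_\lambda$;
- the sets of the roots together define a smooth map $U\to\mathbb A^n_{\mathbb Z}$.

Choose $z_\lambda\in G_\lambda$ with $\phi_\lambda(z_\lambda)\ne0$ at $x$, and scale so that $\phi_\lambda(z_\lambda)=1$. By (8.1), $z_\lambda$ does not belong to the set of any child. On this open set the equations of $X_{\mathcal S}$ are
$$z=z_\lambda\phi_\lambda(z)\quad(z\in G_\lambda),\qquad \phi_\lambda(z)=\phi_\lambda(z_\nu)\phi_\nu(z)\quad(\nu\text{ a child of }\lambda,\ z\in G_\nu).$$

Take as variables the $z_\lambda$ for the roots, the $\phi_\lambda(z_\nu)$ for each child $\nu$ of $\lambda$, and the $\phi_\lambda(z)$ for those $z\in G_\lambda\setminus\{z_\lambda\}$ lying in the set of no child. There are $n$ of these. The equations express all the other quantities as monomials in them, and impose nothing further.

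So this open set is the pullback of a birational monomial map $\mathbb A^n\to\mathbb A^n$ along $U\to\mathbb A^n$. It is smooth over $\mathbb Z$, and smooth curves are dense in it.

The closed immersion of Step 2 is an isomorphism over smooth curves, and hence an isomorphism near $x$. Thus $X$ is smooth, and is the closure of the locus of smooth curves in $\prod B_\lambda$. That closure is the blowup of $\prod J_\lambda$. ∎

**Example 8.2.** The number three in Theorem 8.1 cannot be increased. Over $\mathbb C$, take four general conics through three points, and normalise their other intersections. The four components then meet in three ordinary quadruple points. Let $\lambda$ be the finest partition.

At each quadruple point, $N_\lambda$ has the summand $k[[x,y]]/\mathfrak m^3$, so $Z_\lambda$ has codimension $18$. Within $Z_\lambda$, each quadruple point persists under two further conditions. So such curves form a locus $Z'\subset U$ of codimension at most $24$.

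At each quadruple point, the planes $\langle f_1f_2,f_3f_4\rangle$ and $\langle f_1f_3,f_2f_4\rangle$ in the three-dimensional space $\mathfrak m^2/\mathfrak m^3$ share a non-zero element. It is divisible by no $f_i$. These three elements span a $\mathbb P^2$ of lines in $N_\lambda$. Each such line maps to zero in the twelve-dimensional spaces $N_{12|34}$ and $N_{13|24}$, and maps injectively to $N_\mu$ whenever $\mu$ has an irreducible part.

Condition (3.3) thus leaves the lines in these two spaces free. So the fibres of $X$ over $Z'$ have dimension at least $2+11+11=24$. The preimage of $Z'$ has dimension at least $\dim U$, and $\mathcal E$ is not dense in $\overline{\mathcal E}$.

## 9 Comparison to the nodal case

Over the stack of nodal curves, $J_\lambda$ is generated by the smoothing parameters of the nodes joining different parts of $\lambda$.

By [BH, §5], the stack of enriched structures of Biesel and Holmes has the universal property of Theorem 5.3. It is therefore the restriction of $\mathcal E$. Their universal line bundles are the ideal sheaves of the parts of blocks over the divisors $t_\beta=0$, and so are ours, by Step 2 of Proposition 3.4. These bundles generate $H$. Hence an enriched structure in the sense of [BH], over any base, is determined by the isomorphism classes of its line bundles.

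Spelier's compactification [Sp] is the logarithmic blowup on which every minimal cut of the dual graph has a shortest edge. Equivalently, it is the normalised blowup of $\prod J_\mu$, taken over hemisphere partitions $\mu$ with two parts.

Let $\lambda$ be any hemisphere partition. Contracting its parts in the dual graph gives a graph without cut vertices, in which any two edges lie in a common minimal cut [AP, §2.2]. So on Spelier's blowup, any two of the parameters generating $J_\lambda$ are locally divisible by a common one. Thus one of them divides all the others, and $J_\lambda$ is already invertible there. By Theorem 8.1, Spelier's compactification is the restriction of $\overline{\mathcal E}$ to nodal curves.
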